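# Single-Beam Emission with Ultrahigh Q from Open Chaotic Resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the open cosine wave-guide resonator can combine an ultrahigh quality factor with emission into a single beam. For refractive index $n\ge3.4$, a lossless index modulation whose contrast tends to zero turns the bow-tie mode into an exact, isolated resonance and threshold lasing mode. Its quality factor can be prescribed up to $\exp(k^\alpha)$ for any $\alpha<1/3$, where $k$ is the wave number. At such values, all but a fraction $O(k^{-\infty})$ of the power leaves in one Gaussian beam. No assumption is made on the other resonances of the cavity.

## I. Introduction

A microlaser resonator should store light for a long time and release it in one direction. Deformed disks approach this goal through whispering-gallery and bow-tie modes [1]. Méndez-Bermúdez, Luna-Acosta and Šeba proposed an *open* resonator, a cosine-shaped cavity between two leads, and estimated its emission by ray optics [2,3]. In that picture a bow-tie mode either refracts into several beams, with $Q=O(k)$, or is totally reflected and does not emit. The bouncing-ball mode gives one beam, but again $Q=O(k)$.

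Later designs combine high $Q$ with a preferred direction. They use hybridization with a leaky mode [4], the limaçon shape [5], a point scatterer [6], a notched ellipse [7], dynamical tunneling [8], or perturbative inverse design [9]; see [10] for a review. These results rest on experiment, numerics or formal expansions. We know of no published proof that a chaotic cavity has modes for which $Q/k$ diverges while the share of power in one narrowing beam tends to one. One obstacle is that a Gaussian beam on a stable orbit [11,12] is only a quasimode. It signals a nearby resonance, but need not resemble any single resonant state [13].

Here we prove such a result for the cavity of [2]; it is the Theorem of Section V. A weak grating transfers light from the bow-tie orbit to the bouncing-ball orbit. This borrows the idea of [4] and that of second-order grating couplers [14]. The new ingredient is a thin phase plate inside one antinode. It can be deformed so as to preserve the bow-tie beam while detuning the states that could mix with it.

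## II. The System

We place the origin at the middle of the floor. The cavity $\Omega$ is
$$|x|<L/2,\qquad 0<y<f(x)=d+a[1+\cos(2\pi x/L)],$$
with $(d,a,L)=(1,0.305,5.55)$ as in [2]. The leads are $|x|\ge L/2$, $0<y<d$. The floor $y=0$ and the tops of the leads are metallic. The permittivity $\varepsilon_0$ is $n^2$ in the guide and $1$ in the air above it. We fix $n\ge3.4$.

The TM field vanishes on the metal, is $C^1$ across the curved wall, and obeys
$$\Delta u+k^2(\varepsilon_0+\mu-i\gamma 1_\Omega)u=0. \tag{1}$$
Here $\mu$ is a real modulation supported in $\Omega$, and $\gamma$ is a uniform gain. A *threshold lasing mode* is a nonzero outgoing solution with real $k$ and $\gamma>0$.

Near a ray, with longitudinal and transverse coordinates $s$ and $s_\perp$, a Gaussian beam has phase $nk(s+s_\perp^2/2q)$ with $\operatorname{Im}q<0$. Travel over a length $l$ adds $l$ to $q$, and the floor leaves $q$ unchanged. Reflection at the wall with angle of incidence $\chi$ subtracts $1/l_f$ from $1/q$, where $l_f=(1+f'^2)/(2|f''|)$ for the reflections below [12]. We use two orbits.

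**The I orbit** is the vertical segment $x=0$, of length $H=1.61$. The wall has radius of curvature $\rho=L^2/(4\pi^2a)=2.558\ldots$ at its top. A round trip reproduces $q=-iz_I$ on the floor, where $z_I=\sqrt{H(\rho-H)}<1.24$.

**The M orbit**, or bow-tie, joins $(-x_1,0)$, $(-x_1,f(x_1))$, $(0,0)$, $(x_1,f(x_1))$ and $(x_1,0)$. It exists if
$$\tan\chi=-f'(x_1),\qquad x_1=f(x_1)\tan2\chi .$$
At $2\pi x_1/L=1.11$ and $1.13$, the quantity $(2\pi/L)f\tan2\chi$ equals $1.115\ldots$ and $1.124\ldots$, so there is a solution in between. On this interval the leg lengths $l_1=f(x_1)$ and $l_2=l_1/\cos2\chi$ satisfy
$$0.295<\sin\chi<0.299,\quad 1.43<l_1<1.45,\quad 1.73<l_2<1.76,\quad 3.15<l_f<3.30 .$$

The first half of the orbit maps $q$ to $(\mathcal Aq+\mathcal B)/(\mathcal D-q/l_f)$, where
$$\mathcal A=1-l_2/l_f\in(0.44,0.48),\quad \mathcal D=1-l_1/l_f\in(0.53,0.57),\quad \mathcal B=l_2+l_1\mathcal A>2.3 .$$
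It therefore sends $-iz_1$ to $-iz_2$, with $z_1^2=l_f\mathcal{BD}/\mathcal A$ and $z_2^2=l_f\mathcal{AB}/\mathcal D$. In particular $z_2>2.3$. The second half exchanges $\mathcal A$ and $\mathcal D$, and sends $-iz_2$ back to $-iz_1$.

The two orbits meet at the origin. Put
$$\kappa=n\sin2\chi,\quad \sigma=n\cos2\chi,\quad \beta_M=n\cos^22\chi/z_2,\quad \beta_I=n/z_I .$$
The bounds above give
$$n\sin\chi>1,\qquad 2\kappa>n,\qquad \beta_I>\beta_M. \tag{2}$$
These say that the bow-tie is totally reflected, that its second harmonic along the floor is evanescent, and that its spot at the origin is the wider of the two.

## III. Wave Description

Below, $C$ and $c$ are positive constants independent of $k$, which may change from line to line. *Negligible* means $O(k^{-\infty})$, that is, smaller than every power of $k$.

Let $D$ be the union of $\Omega$ and the upper half-disk of radius 4 centered at $(0,d)$. Let $\mathcal V$ be the space of $H^1(D)$ functions that vanish on the metal. Unmarked norms are those of $\mathcal V$, of its antidual $\mathcal V^*$, or of operators between them. The outgoing problem for the bare cavity is described by the form
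$$P_k(u,v)=\int_D(\nabla u\cdot\nabla\bar v-k^2\varepsilon_0u\bar v)-\langle\Lambda_ku,v\rangle,$$
which we regard as an operator $\mathcal V\to\mathcal V^*$.

The Dirichlet-to-Neumann map $\Lambda_k$ is diagonal in sine series. It multiplies the $j$th mode by $i[n^2k^2-(j\pi/d)^2]^{1/2}$ on the mouths of the leads, and by $kH_j'(4k)/H_j(4k)$ on the arc, where $H_j=H_j^{(1)}$. By Nicholson's formula [15], $|H_j(s)|$ decreases with $s>0$ and increases with $j\ge0$. Hence, for real $k$,
$$\operatorname{Re}\langle\Lambda_kv,v\rangle\le0,\qquad 0\le\mathcal P(v):=\operatorname{Im}\langle\Lambda_kv,v\rangle\le Ck\|v\|^2,\qquad P_k(u,v)=P_k(\bar v,\bar u).$$
The outgoing flux $\mathcal P$ is the flux in the leads plus $k\int|F|^2d\vartheta$. Here $F(\vartheta)e^{ikr}/\sqrt r$ is the far field and $\vartheta$ is measured from the vertical. Taking imaginary parts in (1) gives the power balance
$$\mathcal P(u)=k^2\gamma\|u\|_{L^2(\Omega)}^2. \tag{3}$$

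A *resonance* is a complex $k'$ at which the continued problem with $\gamma=0$ has a nonzero solution. The continuation obeys
$$\|P_{k'}\|\le Ck^2\quad\text{for }|k'-k|\le1/(2k), \tag{4}$$
provided the real number $k$ is at least $1/k$ away from the lead thresholds $j\pi/(nd)$.

This is clear for the leads. For the arc, write $sH_j'/H_j=y_j-j$ with $y_j=sH_{j-1}/H_j$. Then $|y_j|\le s$ for real $s$, and
$$sy_j'=2jy_j-s^2-y_j^2,\qquad y_{j+1}=s^2/(2j-y_j).$$
For $j\le12k+1$, the differential equation gives $|y_j|\le8k$ on a disk of fixed radius about $s=4k$. The recurrence extends this bound to all larger $j$, which proves (4).

We need two tools. The first is a form of spectral averaging; related estimates appear in [16,17].

**Lemma 1.** *Let $T(\zeta):\mathcal V\to\mathcal V^*$ be a holomorphic Fredholm family in the upper half of the disk $|\zeta|<r$. Suppose it continues across the diameter except at finitely many points. Suppose also that $\operatorname{Im}T(\zeta)(v,v)\le0$ in the half-disk, that $\|T(ir/2)^{-1}\|\le k^C$, and that on the diameter*
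$$\operatorname{Re}T(\zeta)(v,v)\ge\tfrac12\|v\|^2-Ck^2\|v\|_{L^2}^2 .$$
*Then $\|T(\zeta)^{-1}\|\le k^{C'}$ on at least half of the interval $(-r/2,r/2)$.*

*Proof.* By the analytic Fredholm theorem, $T^{-1}$ is meromorphic and exists at almost every real point. For $e\in L^2(D)$, the function $\phi(\zeta)=(T(\zeta)^{-1}e,e)_{L^2}$ has nonnegative imaginary part, so it has no poles in the open half-disk. Thus $\operatorname{Re}(-i\phi)^{1/2}$ is harmonic and is at least $|\phi|^{1/2}/\sqrt2$. Harmonic measure seen from $ir/2$ has density at least $c/r$ on $(-r/2,r/2)$. Therefore
$$\frac1r\int_{-r/2}^{r/2}|\phi|^{1/2}d\zeta\le C|\phi(ir/2)|^{1/2}.$$

Let $\Pi$ project onto the Neumann eigenfunctions of $D$ with eigenvalue at most $C_0k^2$. Its rank is $O(k^2)$ by Weyl's law. Polarization and Chebyshev's inequality bound all the matrix elements of $\Pi T^{-1}\Pi$ by a power of $k$ on half of the interval.

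If $C_0$ is large and $b=C_0k^2$, then $\operatorname{Re}(T+b\Pi)(v,v)\ge\|v\|^2/4$. So $K=(T+b\Pi)^{-1}$ has norm at most 4. The identity $T^{-1}=K+bK\Pi K+b^2K\Pi T^{-1}\Pi K$ finishes the proof. ∎

Apply Lemma 1 to $T(\zeta)=P_{k'}$, with $k'^2=k_0^2+\zeta$ and $r=k_0^{1/2}$. For $\operatorname{Im}\zeta>0$, extend $v$ outside $D$ by the decaying solution. Then $P_{k'}(v,v)$ is the integral of $|\nabla v|^2-k'^2\varepsilon_0|v|^2$ over the whole structure. Its imaginary part controls $\int\varepsilon_0|v|^2$, and its real part then controls the gradient, so the hypotheses hold. We conclude that for every large $k_0$ there is a real $k$ satisfying (4) with
$$|k-k_0|\le k_0^{-1/2},\qquad \|P_k^{-1}\|\le k^C. \tag{5}$$

The second tool is the Gaussian beam construction [11], with its errors estimated.

**Lemma 2.** *Let a ray leave the floor vertically at $x_0$ and make finitely many reflections, none grazing or critical. Add a finite piece of each refracted ray. Given $z>0$ and a polynomial $A$, there is a sum $U$ of terms*
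$$e^{ik\Phi}\sum_{j\le c\sqrt k}k^{-j}A_j,$$
*one for each segment and an evanescent one for each total reflection, with the following properties.*

- *The first term equals $A(x)\exp[-nk(x-x_0)^2/2z]$ on the floor.*
- *$\Phi$ and $A_j$ are independent of $k$ and holomorphic in fixed neighborhoods, with $|A_j|\le C(Cj^2)^j$.*
- *On the side of the wall where a term is used, $\operatorname{Im}\Phi\ge c\,\mathrm{dist}^2$, the distance being to its segment or reflection point.*
- *The Helmholtz equation and the conditions at each reflection hold up to $O(e^{-c\sqrt k})$.*

*Proof.* Suppose a term starts on a curve $\mathbf r(s)$ with phase $\Phi_0(s)$, in a medium of index $\nu$. Use the complex rays $\mathbf r(s)+\tau\mathbf e(s)$, where $\mathbf e\cdot\mathbf e=1$ and $\nu\mathbf e\cdot\mathbf r'=\Phi_0'$, and put $\Phi=\Phi_0(s)+\nu\tau$.

Along a real segment, the Jacobian of the coordinates $(s,\tau)$ is proportional to $q$. It does not vanish, and $\operatorname{Im}\Phi\ge c\,\mathrm{dist}^2$, because $\operatorname{Im}q<0$. For an evanescent term, choose the normal component $i(n^2\sin^2\chi-1)^{1/2}$ of $\mathbf e$, and keep $\tau$ small. Then $\operatorname{Im}\Phi$ increases into the air.

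The amplitudes solve $(2\nu\partial_\tau+\Delta\Phi)A_j=i\Delta A_{j-1}$. On the floor, the reflected $A_j$ is minus the incident one. On the wall, continuity of $U$ and $\partial_NU$ is a $2\times2$ system for the reflected and transmitted $A_j$. Its data are the incident $A_j$ and first derivatives of the $A_{j-1}$. Its determinant, $\partial_N\Phi^{\rm refl}-\partial_N\Phi^{\rm trans}$, is nonzero.

Label all rays by the initial parameter $s$, and work on products of a small disk in $s$ with convex neighborhoods in $\tau$. Each order follows from the preceding one by at most two differentiations, then integrations in $\tau$ and multiplications by fixed functions. Shrink the domains by a fraction $1/(2j)$ in each of $j$ steps. Cauchy's inequality gives $|A_j|\le C(Cj^2)^j$ on domains of half the size. Stopping at $j=\lfloor c\sqrt k\rfloor$ leaves an error $O(e^{-c\sqrt k})$. ∎

We cut these beams off at a small fixed distance from their rays and correct the remaining mismatch of boundary values at the reflections. Both operations cost only exponentially small errors.

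## IV. The Resonance Effect

Fix $1/3<\theta<1/2$, and write $e_k=\exp(-ck^{1-2\theta})$.

### The phase plate

Apply Lemma 2 to the M orbit, starting at $(-x_1,0)$ with $A=1$ and $z=z_1$. By (2), nothing is refracted. The initial trace is real, so $\operatorname{Im}U$ vanishes on the floor at the left foot.

The beam reaches the right foot with $q=-iz_1$. There, and slightly below the floor,
$$\Phi=nl-ny+\frac{in(x-x_1)^2}{2z_1}+O\big(|x-x_1|^3+|y||x-x_1|^2\big),$$
where $l=2(l_1+l_2)$. The leading amplitude at the foot is a constant $b_0\ne0$. Let $k_0$ be a large solution of the quantization condition
$$nk_0l+\arg b_0\in\pi\mathbb Z, \tag{6}$$
and take $k$ from (5).

Put $G=\exp[-nk(x-x_1)^2/2z_1]$. For $|x-x_1|\le2k^{-\theta}$ and $|nky|\le\pi$, a suitable choice of sign gives
$$p_+:=\pm\operatorname{Im}U=|b_0|\,G\,[\sin(nky)+O(k^{1-3\theta})]. \tag{7}$$
By Cauchy's inequality, the error keeps this size when $k^{-1}\nabla$ is applied to it. The part $p_e$ of $p_+$ that is even in $y$ is thus $G\cdot O(k^{1-3\theta})$ in this box. Like $p_+$, it solves the Helmholtz equation up to $O(e^{-c\sqrt k})$.

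Let $h=h(nky)$ be a smooth cutoff equal to 1 for $nky\le\pi/3$ and to 0 for $nky\ge2\pi/3$. Define $p=p_+-hp_e$ near the right foot, and $p=p_+$ elsewhere. Then $p$ is real, belongs to $\mathcal V$, and vanishes near the arc and the leads. Also $\|p\|^2_{L^2(\Omega)}\asymp k^{-1/2}$, while the air contributes only $O(k^{-3/2})$.

Consider the rectangles
$$\omega_0=\{|x-x_1|\le k^{-\theta},\ \pi/3\le nky\le2\pi/3\},$$
$$\omega=\{|x-x_1|<2k^{-\theta},\ \pi/4<nky<3\pi/4\}.$$
On $\omega$ we have $p\asymp G$ and $|\nabla^jp|\le C_jk^jp$. Let $h_1$ be a smooth cutoff that equals 1 for $|x-x_1|\le k^{-\theta}/2$ and 0 for $|x-x_1|\ge k^{-\theta}$. The phase plate is
$$\mu_1=\frac{h_1\,[\Delta,h]p_e}{k^2p}.$$
It is real, is supported in $\omega_0$, and has size $O(k^{1-3\theta})$. Where $h_1\neq1$, the beam is $O(e_k)$. Hence
$$P_1p=O(e_k),\qquad P_1:=P_k-k^2\mu_1 .$$

### Isolating the bow-tie

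So far $p$ is only a quasimode. Define
$$\lambda(v)=\int_{\omega_0}vp,\qquad S(u,v)=\lambda(u)\overline{\lambda(v)}.$$
The next result says that, after a slight change of the plate, damping the single amplitude $\lambda$ removes all long-lived states at frequency $k$.

**Proposition.** *There are a real $\mu_2=O(k^{1-3\theta})$ supported in $\omega$, and a real $p_2=p\,[1+O(1/k)]$ equal to $p$ outside $\omega$, such that $P_2=P_k-k^2\mu_2$ satisfies*
$$P_2p_2=O(e_k),\qquad \|(P_2-iS')^{-1}\|\le k^C,$$
*where $S'$ is a positive multiple of $S$ by a factor $1+O(1/k)$.*

*Proof.* Choose $\psi\in C_c^\infty(\omega)$ with $0\le\psi\le1$, $\psi=1$ on $\omega_0$, and $\nabla^j\psi=O(k^j)$. Put
$$B(u,v)=\int\psi p^2\,\nabla(u/p)\cdot\nabla(\bar v/p).$$
Then $B\ge0$, $Bp=0$, and $B(v,v)\le2\|\nabla v\|^2_{L^2}+Ck^2\|v\|_{L^2}^2$.

*Step 1: a Poincaré inequality.* Write $v=pV$ on $\omega_0$, and let $V_0(x)$ be the vertical average of $V$. Since $G$ decreases with $|x-x_1|$,
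$$G(x)^2|V_0(x)-V_0(x_1)|^2\le\Big|\int_{x_1}^xG^2|V_0'|^2\Big| .$$
Combined with Poincaré's inequality in $y$, this gives $\|v-V_0(x_1)p\|^2_{L^2(\omega_0)}\le CB(v,v)$. Applying $\lambda$ determines the constant $V_0(x_1)$, because $\lambda(p)\asymp k^{-3/2}$. Hence
$$\|v\|^2_{L^2(\omega_0)}\le k^C\big(B(v,v)+|\lambda(v)|^2\big). \tag{8}$$

*Step 2: averaging.* Let $T(\zeta)=P_1-iS-\zeta B$ and $r=1/k$. The two form inequalities in Lemma 1 hold. The one for the real part holds on the whole disk, so $T$ is Fredholm of index zero.

Suppose $T(ir/2)v=J$. Taking imaginary parts gives
$$|\lambda(v)|^2+\tfrac r2B(v,v)\le\|J\|\,\|v\| .$$
By (8) and the Cauchy–Schwarz inequality, the last three terms in
$$P_kv=J+k^2\mu_1v+iSv+\tfrac{ir}2Bv$$
have norm at most $k^C(\|J\|\,\|v\|)^{1/2}$. Then (5) gives $\|v\|\le k^C\|J\|$. Lemma 1 now supplies a real $\tau$, with $|\tau|<1/k$, such that $\|T(\tau)^{-1}\|\le k^C$.

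*Step 3: the term $\tau B$ is an index modulation.* Put $m=(1-\tau\psi)^{1/2}$ and $p_2=mp$. Define $\mu_2$ on $\omega$ by
$$k^2(n^2+\mu_2)=\frac{k^2(n^2+\mu_1)+\Delta p/p}{m^2}-\frac{\Delta p_2}{p_2}.$$
Then $\mu_2=\mu_1+O(1/k)$, and $\mu_2$ vanishes where $\psi$ vanishes identically.

For $V$ supported in $\omega$ we have the classical ground-state identity
$$\int|\nabla(pV)|^2=\int p^2|\nabla V|^2-\int p\,\Delta p\,|V|^2 .$$
Applying it to both $p$ and $p_2$ gives
$$(P_1-\tau B)(u,v)=P_2(mu,mv).$$
This holds for all $u,v\in\mathcal V$, since the two sides have the same coefficients outside $\operatorname{supp}\psi$. As $Bp=0$, we get $P_2p_2=O(e_k)$. Finally, $T(\tau)=m(P_2-iS')m$ with $S'=S/(1-\tau)$, which gives the bound on the inverse. ∎

## V. The Open Resonator

We now add the output coupler and obtain the main result.

**Theorem.** *Let $n\ge3.4$ and $1/3<\theta<1/2$. There are constants $c,N>0$ with the following property. For every sufficiently large solution $k_0$ of (6), there is a $k$ with $|k-k_0|\le k_0^{-1/2}$ such that, for every*
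$$k^N\le Q\le\exp(ck^{1-2\theta}),$$
*some real modulation $\mu=O(k^{1-3\theta})$ supported in $\Omega$ achieves all of the following.*

1. *Equation (1) has a threshold lasing mode $u$, unique up to a factor, at a gain $\gamma=(n^2/Q)(1+o(1))$.*
2. *For every $\delta>0$, the fraction of its power that misses the cone $|\vartheta|\le k^{-1/2+\delta}$, including the power lost to the leads, is $O(k^{N/2}/Q)+O(k^{-\infty})$.*
3. *Its normalized far-field intensity differs in $L^1$ by $O(k^{-1/2})$ from*
$$\sqrt{kz_*/\pi}\;e^{-kz_*\vartheta^2},\qquad z_*=\frac{nz_IH\rho}{H^2+n^2z_I^2}.$$
4. *The passive structure has exactly one resonance within $k^{-N/2}$ of $k$. It is simple and equals $k-\frac{ik}{2Q}(1+o(1))$. Its resonant state agrees with $u$ in $H^1(D)$ up to a relative error $O(k^{N/2}/Q)$.*

Taking $\theta$ close to $1/3$ permits $Q=\exp(k^\alpha)$ for any $\alpha<1/3$. The case $n=5$, for which [2] predicts no emission, is included.

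### The grating

Near the origin put $X=\sqrt k\,x$ and $Y=ky$. For bounded $Y$, Taylor expansion of the beams in Lemma 2 gives
$$p\sim e^{-\beta_MX^2/2}\sum_\pm e^{\pm ik\kappa x}\sum_{j\ge0}k^{-j/2}p_j^\pm(X,Y).$$
The $p_j^\pm$ are polynomial in $X$ and smooth in $Y$, with coefficients bounded in $k$. The leading term is
$$a_0\sin(\sigma Y)\cos(k\kappa x+\phi_0)\,e^{-\beta_MX^2/2},$$
with a constant $a_0>0$ and a real phase $\phi_0=\phi_0(k)$.

Take a nonzero smooth $b(Y)\ge0$ supported in $0<nY<\pi$. The grating profile is
$$g=b(Y)\cos(k\kappa x+\phi_0)\,e^{-(\beta_I-\beta_M)X^2/2}$$
for $|x|\le1/2$, and $g=0$ elsewhere. It is bounded, by (2).

**Lemma 3.** *There is a $w\in\mathcal V$, vanishing on $\omega$, with $\|w\|\le k^C$ and*
$$P_kw=k^2gp+O(k^{-\infty}).$$
*It has $\mathcal P(w)\asymp k^{1/2}$. Its flux outside the cone $|\vartheta|\le k^{-1/2+\delta}$ is negligible, and its far field satisfies item 3 of the Theorem.*

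*Proof.* *Step 1: the layer near the floor.* The source has the expansion
$$gp\sim e^{-\beta_IX^2/2}\sum_{\ell=0,\pm2}e^{i\ell k\kappa x}\sum_jk^{-j/2}s_{\ell j}(X,Y),\qquad s_{00}=\tfrac12a_0\,b(Y)\sin\sigma Y .$$
Seek a solution of the same form, with coefficients $w_{\ell j}$ polynomial in $X$. Each order reads
$$-(\partial_Y^2+n^2-\ell^2\kappa^2)w_{\ell j}=s_{\ell j}+\text{terms from lower orders}.$$
For $\ell=\pm2$ we have $\ell^2\kappa^2>n^2$. We take the solution that vanishes at $Y=0$ and decays exponentially. For $\ell=0$ we take the solution that vanishes for $nY\ge\pi$.

This leaves a trace $e^{-\beta_IX^2/2}\sum k^{-j/2}v_j(X)$ on the floor, with polynomials $v_j$. Multiplying the leading equation by $\sin nY$ and integrating gives
$$v_0=-\frac{a_0}{2n}\int b(Y)\sin(\sigma Y)\sin(nY)\,dY\ne0 .$$

*Step 2: the I orbit.* We cancel this trace with beams from Lemma 2 that travel up the I orbit and back, with $z=z_I$. A beam launched with trace $X^je^{-\beta_IX^2/2}$ returns with trace
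$$e^{2inkH}e^{-\beta_IX^2/2}\sum_{i\ge0}k^{-i/2}M_i(X^j),$$
where each $M_i$ maps polynomials to polynomials.

Indeed, the round trip reproduces $q$. Also, for the initial amplitude $x^j$, the amplitude $A_i$ vanishes on the axis to order at least $j-2i$. It follows that $M_0(X^j)=r_jX^j+$ terms of lower degree. Here $r_j$ is the Fresnel coefficient times $(dx/ds)^{-j-1/2}$, where $x(s)$ is the return point of the complex ray launched at $s$. Since $q$ is reproduced, $|dx/ds|=1$ at $s=0$. Thus $|r_j|=(n-1)/(n+1)<1$.

Therefore $1+e^{2inkH}M_0$ is invertible on the polynomials of each degree, uniformly in $k$. We can solve successively
$$u_j+e^{2inkH}(M_0u_j+M_1u_{j-1}+\dots+M_ju_0)=-v_j .$$
The beam launched with trace $e^{-\beta_IX^2/2}\sum k^{-j/2}u_j(X)$ then cancels the trace from Step 1. Its leading coefficient $u_0$ is a constant, and $|u_0|\asymp1$.

Add this beam to the layer solution, and cut off away from the axis. Keep a number of terms that tends to infinity slowly enough. All errors are then negligible, and a negligible correction puts the sum $w$ in $\mathcal V$.

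*Step 3: the radiated beam.* Let $W$ be the refracted part of $w$. Take its Fourier transform in $x$, with dual variable $\xi$, at heights $y\ge H+1$. Since $\partial_x\Phi=O(x)$, integration by parts shows that the transform is negligible for $|\xi|>k^{1/2+\delta}$, for any small $\delta>0$. For the remaining $\xi$ it is, up to a negligible error, a combination of $\exp(\pm iy\sqrt{k^2-\xi^2})$. The downward component is negligible by integration by parts in $y$, because $\partial_y\Phi$ is close to 1.

Let $h_2(y)$ rise from 0 to 1 between $H+1$ and $H+2$. An upward plane wave multiplied by $h_2$ is exactly outgoing in the half-plane $y>d$. Superposing, $h_2W$ agrees up to a negligible error with the outgoing solution generated by the source $[\Delta,h_2]W$, which lies inside $D$. So $w$ obeys the radiation condition up to a negligible error. Moreover, $|F(\vartheta)|$ is proportional to $\cos\vartheta$ times the modulus of the transform at $\xi=k\sin\vartheta$, again up to a negligible error.

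Matching phases on the wall $y=H-x^2/2\rho+\cdots$ gives the parameter $q'$ of the refracted beam:
$$\frac1{q'}=\frac1\rho+\frac{inz_I}{H\rho},\qquad -\operatorname{Im}q'=z_* .$$
The leading transform therefore has modulus proportional to $\exp(-z_*\xi^2/2k)$, and the corrections have relative order $k^{-1/2}$. The beam has amplitude of order one and width of order $k^{-1/2}$, so $\mathcal P(w)\asymp k^{1/2}$. ∎

### Proof of the Theorem

*Reduction to a scalar equation.* Let $t>0$ be the strength of the grating. For complex $\eta$ and $\zeta$, put $k'^2=k^2(1+\zeta)$ and
$$P_*=P_{k'}-k'^2(\mu_2+tg+\eta1_\Omega),\qquad T_*=P_*-iS'.$$
Take $r=k^{-C_1}$ with $C_1$ large, and assume $e_k^{1/2}\le t\le r$ and $|\eta|,|\zeta|\le r$. By (4), the Proposition and a Neumann series, $\|T_*^{-1}\|\le k^C$, where $C$ does not depend on $C_1$. Define
$$u_*=T_*^{-1}(-iS'p_2)=p_2+O\big(k^C(t+|\eta|+|\zeta|)\big).$$

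Since $S'$ has rank one, every solution of $P_*u=0$ is a multiple of $u_*$. Also $P_*u_*=iS'(u_*-p_2)$, and $\lambda(p_2)\ne0$. Hence a nonzero solution exists exactly when the holomorphic function
$$Z(\eta,\zeta)=-\frac{P_*(u_*,p_2)}{k^2\|p_2\|^2_{L^2(\Omega)}}$$
vanishes.

By symmetry, $P_2(v,p_2)=P_2(p_2,\bar v)=O(e_k\|v\|)$ for every $v$. Taking $v=w$ and using Lemma 3 shows that $\int gp_2^2$ is negligible. The map $\Lambda_{k'}$ does not contribute to $P_*(u_*,p_2)$, because $p_2$ vanishes near the arc and the leads. Consequently
$$Z=\eta+\nu\zeta+O\big(k^C(t+|\eta|+|\zeta|)^2\big)+t\,O(k^{-\infty}), \tag{9}$$
where
$$\nu=\frac{\int_D(\varepsilon_0+\mu_2)p_2^2}{\|p_2\|^2_{L^2(\Omega)}}=n^2+o(1).$$
The error in (9) is $o(r)$. By Cauchy's inequality, $\partial_\eta Z=1+o(1)$ and $\partial_\zeta Z=n^2+o(1)$ for $|\eta|,|\zeta|\le r/2$.

*The lasing mode.* Set $\zeta=0$. By Rouché's theorem, $Z$ has exactly one zero $\eta_*$ with $|\eta_*|<r/2$. By (9),
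$$\eta_*=O(k^Ct^2)+t\,O(k^{-\infty}).$$
Define
$$\mu=\mu_2+tg+(\operatorname{Re}\eta_*)1_\Omega,\qquad \gamma=-\operatorname{Im}\eta_* .$$
The corresponding $u=u_*$ is an exact outgoing solution of (1).

Since $\mu_2w=0$, $S'w=0$ and $gp_2=gp$, Lemma 3 gives
$$T_*(p_2+tw)=-iS'p_2+O(k^Ct^2)+t\,O(k^{-\infty}).$$
Applying $T_*^{-1}$,
$$u=p_2+t\,[\,w+O(k^Ct)+O(k^{-\infty})\,]. \tag{10}$$
The term $p_2$ does not radiate. So for $t$ below a sufficiently negative power of $k$, the power balance (3) yields
$$\gamma=\frac{t^2\,\mathcal P(w)}{k^2\|p_2\|^2_{L^2(\Omega)}}\,(1+o(1))>0 .$$

Choose $t$ so that this fraction equals $n^2/Q$. Then $t^2\asymp k/Q$. This satisfies all the restrictions on $t$ when $N$ is large and the constant $c$ in the Theorem is small. Item 1 follows.

Power is quadratic in the field. Hence (10) and Lemma 3 bound the fraction outside the cone by $O(k^Ct^2)+O(k^{-\infty})$. Increasing $N$ if necessary gives items 2 and 3.

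*The passive resonance.* Keep $\mu$ and remove the gain, so that $\eta=\operatorname{Re}\eta_*$. By Rouché's theorem and (9), $Z(\eta,\cdot)$ has exactly one zero in $|\zeta|<r/2$, and it is simple. The derivative estimates give $Z(\eta,0)=i\gamma(1+o(1))$, so this zero is
$$\zeta=-\frac{i\gamma}{n^2}(1+o(1)).$$
Thus $k'=k-\frac{ik}{2Q}(1+o(1))$. The parameters $(\eta,\zeta)$ have moved by $O(\gamma)$, so $u_*$ has changed by $O(k^C\gamma)$. This proves item 4 for $N$ large. ∎

## VI. Conclusions

In the open cosine resonator, a vanishingly weak lossless modulation gives exact modes that store light on the bow-tie orbit and emit it in one Gaussian beam. The strength of the grating sets $Q$, from a power of $k$ up to a stretched exponential. The beam is the same throughout this range, and the bound on the stray power improves as $Q$ grows. The proof uses only the existence and stability of the two orbits and the strict inequalities (2), so it also covers nearby values of $(d,a,L)$.

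The result is asymptotic, and we have not estimated how large $k$ must be. The frequency $k$ and the plate parameter $\tau$ come from averaging arguments rather than formulas. The output direction is fixed by the I orbit. Finally, the theory is linear, so it does not address competition with modes at other frequencies above threshold.

## References

[1] J. U. Nöckel and A. D. Stone, Nature **385**, 45 (1997); C. Gmachl *et al.*, Science **280**, 1556 (1998).

[2] J. A. Méndez-Bermúdez, G. A. Luna-Acosta, and P. Šeba, arXiv:cond-mat/0210532.

[3] J. A. Méndez-Bermúdez, G. A. Luna-Acosta, P. Šeba, and K. N. Pichugin, arXiv:cond-mat/0303203.

[4] J. Wiersig and M. Hentschel, Phys. Rev. A **73**, 031802(R) (2006).

[5] J. Wiersig and M. Hentschel, Phys. Rev. Lett. **100**, 033901 (2008).

[6] C. P. Dettmann, G. V. Morozov, M. Sieber, and H. Waalkens, Phys. Rev. A **80**, 063813 (2009).

[7] Q. J. Wang *et al.*, Proc. Natl. Acad. Sci. USA **107**, 22407 (2010).

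[8] S. Shinohara *et al.*, Phys. Rev. Lett. **104**, 163902 (2010).

[9] M. Kraft and J. Wiersig, Phys. Rev. A **94**, 013851 (2016).

[10] H. Cao and J. Wiersig, Rev. Mod. Phys. **87**, 61 (2015).

[11] V. M. Babič and V. S. Buldyrev, *Short-Wavelength Diffraction Theory* (Springer, 1991); J. Ralston, in *Studies in Partial Differential Equations*, MAA Stud. Math. **23**, 206 (1982).

[12] H. E. Tureci, H. G. L. Schwefel, A. D. Stone, and E. E. Narimanov, Opt. Express **10**, 752 (2002).

[13] V. I. Arnold, Funct. Anal. Appl. **6**, 94 (1972); S.-H. Tang and M. Zworski, Math. Res. Lett. **5**, 261 (1998).

[14] R. F. Kazarinov and C. H. Henry, IEEE J. Quantum Electron. **21**, 144 (1985).

[15] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge, 1944), §13.73.

[16] M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker, and G. Stolz, Invent. Math. **163**, 343 (2006).

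[17] D. Lafontaine, E. A. Spence, and J. Wunsch, Commun. Pure Appl. Math. **74**, 2025 (2021).
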